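# A convergent analytic resummation of Renormalization Group evolution in the Standard Model Effective Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the renormalization group equations of the Standard Model Effective Theory analytically, keeping all gauge couplings, the Higgs self-coupling and the full Yukawa matrices. The evolution matrix is given by power series in one variable, with coefficients fixed by a finite algebraic recursion. For an explicit range of inputs containing the physical ones, we prove that the series converge at every scale between the QCD and hypercharge Landau poles. We also bound the global truncation error of each matrix element. Both results extend to every order of the logarithmic expansion, including the two-loop running.

## 1 Introduction

The Standard Model Effective Field Theory (SMEFT) encodes heavy new physics in Wilson coefficients that are generated at a scale $\Lambda$ and measured at much lower energies. Relating the two scales requires the Renormalization Group Equations (RGEs). At dimension six, with baryon and lepton number conserved, these mix 2499 real coefficients. The Anomalous Dimension Matrix (ADM) is known at one loop [1] and, since recently, at two loops [2]. It depends on the scale through all the dimensionless Standard Model (SM) couplings.

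The general one-loop problem is solved numerically by `DsixTools` [3], `wilson` [4] and `RGESolver` [5]. In presenting the last of these, Di Noi and Silvestrini point out two limitations. The parts of the ADM proportional to different couplings do not commute, from which they conclude that analytic resummation is out of reach. Moreover, the integrator controls an estimate of the local error, which does not bound the error of the final result.

To our knowledge both limitations still stand. The package `rgevolve` [6] stores numerically computed evolution matrices and interpolates between scales. The two-loop equations were integrated numerically in Ref. [7], keeping only the top quark among the Yukawa couplings. The closest analytic work, by Buras and Jung [8], freezes the electroweak couplings and approximates the running of the top Yukawa coupling. Other analytic solutions concern the SM with a few dominant couplings [9, 10].

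In this paper we remove both limitations. We write the exact evolution matrix in terms of power series in

$$
w(\mu)\simeq\frac{\ln(\mu/\mu_0)}{15.32+0.831\,\ln(\mu/\mu_0)},\qquad \mu_0=173.6\ \text{GeV},
$$

where the numbers refer to the default input of Ref. [5]. We prove that the series converge from about $40$ MeV to about $10^{41}$ GeV, the whole interval on which the one-loop couplings exist, and we bound their remainders.

Taylor recursions [11] and conformal mappings of logarithmic series [12] are established tools. The new ingredient is a proof that the nonlinear SM flow has no complex singularity in the disc of the $\ln\mu$ plane whose diameter joins the two Landau poles. Regularity on the real axis does not in general exclude such singularities, as stressed in Ref. [13]. For the Higgs self-coupling we use the well-known Riccati form of its RGE (see e.g. Ref. [14]) and adapt the complex non-oscillation method of Hille and Nehari [15].

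Section 2 fixes the notation and states the result. Section 3 proves the analyticity of the SM flow. Section 4 gives the recursion, the error bounds, the extension to higher orders and the check of our assumptions for the default input. We compare with existing methods in Section 5 and conclude in Section 6.

## 2 Theoretical framework: the SMEFT

### 2.1 The renormalization group equations

We follow the conventions of Refs. [1, 5] and set $t=\ln(\mu/\mu_0)$. At one loop and at order $1/\Lambda^2$,

$$
16\pi^2\frac{dC}{dt}=\Gamma\,C,\qquad C(\mu)=U(\mu,\Lambda)\,C(\Lambda).\tag{2.1}
$$

The entries of $\Gamma$ are polynomials in $g_i$, $\lambda$, $Y_f$ and $Y_f^\dagger$, with $f=u,d,e$.

Writing $a_i=g_i^2$ and $H_f=Y_f^\dagger Y_f$, the SM equations [16] are

$$
\begin{aligned}
8\pi^2\,da_i/dt&=b_ia_i^2,\qquad (b_1,b_2,b_3)=\left(\tfrac{41}{6},-\tfrac{19}{6},-7\right),\\
16\pi^2\,dY_f/dt&=Y_f\,(Z_f-G_f),\\
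8\pi^2\,d\lambda/dt&=12\lambda^2+(2T-G_H)\lambda+F-S .
\end{aligned}\tag{2.2}
$$

Here $T_{u,d}=3\operatorname{tr}H_{u,d}$, $T_e=\operatorname{tr}H_e$, $T_q=T_u+T_d$, $T=T_q+T_e$, and

$$
\begin{aligned}
Z_{u,d}&=T\pm\tfrac32(H_u-H_d), & Z_e&=T+\tfrac32H_e,\\
G_u&=\tfrac{17}{12}a_1+\tfrac94a_2+8a_3, & G_d&=G_u-a_1,\\
G_e&=\tfrac{15}{4}a_1+\tfrac94a_2, & G_H&=\tfrac32a_1+\tfrac92a_2,\\
F&=\tfrac{3}{16}a_1^2+\tfrac38a_1a_2+\tfrac{9}{16}a_2^2,\quad & S&=\operatorname{tr}(3H_u^2+3H_d^2+H_e^2).
\end{aligned}
$$

The coupling $a_i$ has a pole at $t_i=8\pi^2/(b_ia_i(\mu_0))$. We define

$$
D=\tfrac{41}{6}a_1+7a_3,\qquad E=\frac{41a_1}{42a_3}=\frac{t-t_3}{t_1-t},\qquad k=\frac{t_1-t_2}{t_3-t_2},
$$

and denote the values at $\mu_0$ by $D_0$ and $E_0$.

### 2.2 Solution of the renormalization group equations

The expansion variable is

$$
w=\frac{E-E_0}{E+E_0}=\frac{t}{16\pi^2/D_0+c\,t},\qquad c=\frac{1-E_0}{1+E_0}.\tag{2.3}
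$$

It maps the disc with diameter $[t_3,t_1]$ onto $|w|<1$. The function $D=D_0(1-cw)^2/(1-w^2)$ has neither zeros nor poles there.

We make three assumptions on the SM input:

- **(A)** $0.09\le E_0\le0.1$ and $2.9\le k\le3$.
- **(B)** $T_q(\mu_0)\le0.257\,D_0$ and $T_e(\mu_0)\le2\times10^{-5}D_0$.
- **(C)** $\lambda$ has no pole on the real interval $t_3<t<t_1$.

No flavour structure is imposed on the Yukawa matrices or on the Wilson coefficients. Section 4.4 verifies all three assumptions for the default input of Ref. [5].

We write $\bar Y_f$ for the analytic continuation of $Y_f^\dagger$ and $\|\cdot\|$ for the Frobenius norm.

**Theorem.** *Under (A)–(C), the solution of Equation (2.2) is holomorphic in $|w|<1$, where*

$$
\begin{gathered}
|a_1|\le\tfrac{6}{41}|D|,\qquad |a_2|\le\tfrac{3}{19}|D|,\qquad |a_3|\le\tfrac17|D|,\qquad
|\lambda|\le0.3\,\frac{1+|w|^2}{1-|w|^2}\,|D|,\\
\sum_{f=u,d}\left(\|Y_f\|^2+\|\bar Y_f\|^2\right)\le\tfrac{8}{15}|D|,\qquad
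\|Y_e\|^2+\|\bar Y_e\|^2\le0.002\,|D| .
\end{gathered}\tag{2.4}
$$

*For any $\mu$ and $\Lambda$ between the two Landau poles,*

$$
U(\mu,\Lambda)=\Big(\sum_{n\ge0}W_n\,w(\mu)^n\Big)\Big(\sum_{n\ge0}V_n\,w(\Lambda)^n\Big).\tag{2.5}
$$

*The coefficients follow from Equations (4.1) and (4.2), and the remainders obey Equations (4.3) and (4.4). Both series have radius of convergence exactly one.*

## 3 Description of the flow at complex scales

We first bound the Yukawa matrices on the real axis and then continue them in the imaginary direction. Finally we show that they are too small to produce a complex pole of $\lambda$.

### 3.1 Rescaled couplings

Let $\sigma=\ln E=x+i\theta$ and $x_0=\ln E_0$. The disc becomes the strip $|\theta|<\pi/2$, and by reflection it suffices to take $\theta\ge0$.

**In this section and in Section 4.4, $a_i$, $\lambda$ and $Y_f$ stand for $a_i/D$, $\lambda/D$ and $Y_f/\sqrt D$**, and likewise for the quantities built from them. A prime denotes $d/d\sigma$.

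Introduce $L=E/(1+E)$ and $L_k=kE/(1+kE)$. Then $8\pi^2d\sigma/dt=D$ and $D'/D=2L-1$, and the gauge couplings are

$$
a_1=\tfrac{6}{41}L,\qquad a_3=\tfrac17(1-L),\qquad
a_2=\tfrac{6}{19}(L_k-L)=\frac{6}{19}\,\frac{k-1}{k+1+kE+E^{-1}}.\tag{3.1}
$$

The Yukawa equations become

$$
Y_f'=\tfrac12Y_fM_f,\qquad \bar Y_f'=\tfrac12M_f\bar Y_f,\qquad M_f=Z_f-\gamma_f,\tag{3.2}
$$

with $H_f=\bar Y_fY_f$ and $\gamma_f=G_f+2L-1$. Explicitly,

$$
\gamma_{u,d}=\tfrac17+\tfrac{27}{38}L_k+c_{u,d}L,\qquad \gamma_e=-1+\tfrac{27}{38}L_k+c_eL,
$$

where $c_u=\frac67-\frac{27}{38}+\frac{17}{82}\simeq0.35393$, $c_d=c_u-\frac{6}{41}\simeq0.20759$ and $c_e=2-\frac{27}{38}+\frac{45}{82}\simeq1.83825$.

Both $L$ and $L_k$ lie in the disc with diameter $[0,1]$. Moreover

$$
L=\frac12+\frac{\sinh x+i\sin\theta}{2(\cosh x+\cos\theta)},\tag{3.3}
$$

and $L_k$ is obtained by the shift $x\to x+\ln k$. It follows that

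$$
\tfrac17\le\operatorname{Re}\gamma_{u,d}\le1.208,\qquad
\operatorname{Im}\gamma_{u,d}\le\tfrac{8}{15}\tan\tfrac\theta2,\qquad
\operatorname{Im}\gamma_e\le1.275\tan\tfrac\theta2.\tag{3.4}
$$

Equation (3.1) also gives $\operatorname{Re}(1/a_2)\ge19/3$ and $|\arg a_2|\le\theta$. The bounds on the gauge couplings in Equation (2.4) follow.

### 3.2 Yukawa matrices on the real axis

We show that

$$
T_q<0.266\ \text{ and }\ T_e<1.4\times10^{-4}\ \text{ for all }x,\qquad T_q<0.204\ \text{ for }x\ge0.\tag{3.5}
$$

Set $\nu=10^{-3}$. By continuity we may assume $T_q\le0.266$ and $T_e\le\nu$, provided that we recover strict inequalities.

Equation (3.2) gives

$$
T_q'=\tfrac92\operatorname{tr}(H_u-H_d)^2+TT_q-\gamma_uT_u-\gamma_dT_d .
$$

Since $H_u$ and $H_d$ are positive semidefinite, the first term lies between $0$ and $T_q^2/2$. Hence

$$
T_q-\gamma_u\le(\ln T_q)'\le\tfrac32T_q+\nu-\gamma_d\le0.4-\gamma_d.\tag{3.6}
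$$

The functions $\gamma_{u,d}$ increase with $x$ and $k$, and are convex in $x$ for $kE\le1$.

**Quarks above $x_0$.** For $k=2.9$ and $E=0.09$ we have $\gamma_d>0.307$ and $\gamma_d'>0.132$. The line with this value and slope reaches $0.4$ within the convex region. Therefore $\ln T_q$ grows by at most $0.093^2/(2\cdot0.132)<0.033$, and $0.257\,e^{0.033}<0.266$.

**Quarks below $x_0$.** For $k=3$ we have $\gamma_u<0.34$ at $E=0.1$ and $\gamma_u<0.257$ at $E=0.05$. Wherever $T_q\ge0.257$, Equation (3.6) gives $(\ln T_q)'\ge0.257-\gamma_u$. By convexity, $\ln(T_q/0.257)\le\frac12(0.083)\ln2<0.033$.

**Quarks at $x\ge0$.** Equation (3.6) implies $(1/T_q)'\ge(\gamma_d-\nu)/T_q-\frac32$. Here $\gamma_d-\nu$ exceeds $0.52$ for $E\ge0.3$ and $0.63$ for $E\ge0.5$. Starting from $1/T_q>3.759$ at $E=0.3$, integration gives $1/T_q>4.02$ at $E=0.5$ and $1/T_q>4.91$ for $E\ge1$.

**Leptons.** Below $x_0$ we have $(\ln T_e)'\ge-\gamma_e>0$. Above $x_0$ we have $(\ln T_e)'\le T_q+\frac52T_e-\gamma_e\le1.27-2L$. The integral of the last expression is largest between $E=0.09$ and $L=0.635$, where it is below $1.92$. Thus $T_e$ grows by less than a factor of $7$, which completes the proof of Equation (3.5).

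### 3.3 Yukawa matrices away from the real axis

Fix $x$ and let a dot denote $d/d\theta$. To measure how far $H_f$ is from being Hermitian, define $X_f^\pm=\frac12(Y_f\pm\bar Y_f^\dagger)$ and

$$
n_\pm^2=3\sum_{f=u,d}\|X_f^\pm\|^2,\qquad n^2=n_+^2+n_-^2,\qquad n_e^2=\|X_e^+\|^2+\|X_e^-\|^2 .
$$

At $\theta=0$ we have $n_-=0$, $n^2=T_q$ and $n_e^2=T_e$. We prove that

$$
n^2\le B(\theta)\equiv\frac{4}{5(1+2\cos\theta)},\qquad n_e^2\le\nu.\tag{3.7}
$$

Write $M_f=R_f+iI_f$ with $R_f$ and $I_f$ Hermitian. Equation (3.2) becomes

$$
\dot X_f^\pm=\tfrac i2X_f^\mp R_f-\tfrac12X_f^\pm I_f.\tag{3.8}
$$

The terms containing $R_f$ cancel in the derivatives of $n^2$ and $n_e^2$. Dropping the label $f$, we also have

$$
H=(X^{+\dagger}X^+-X^{-\dagger}X^-)+(X^{+\dagger}X^--X^{-\dagger}X^+).
$$

The second bracket is anti-Hermitian, with trace norm at most $2\|X^+\|\|X^-\|$. As long as $n_e^2\le\nu$, the definition of $Z_{u,d}$ then gives, for $f=u,d$, the matrix inequalities

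$$
-I_f\le3n_+n_-+\nu+\operatorname{Im}\gamma_f,\qquad
\tfrac12n_+^2-\tfrac32n_-^2-\nu-\operatorname{Re}\gamma_f\le R_f\le\tfrac32n_+^2.\tag{3.9}
$$

We use the constants in Table 1. In both cases $\nu+\operatorname{Re}\gamma_{u,d}\le\bar\gamma$ for $\theta\le\theta_*$. For $x\ge0$ this follows from Equation (3.4). For $x<0$, Equation (3.3) gives $\operatorname{Re}L\le\frac12$ and $\operatorname{Re}L_k\le\frac56$, which suffices.

| Region | $\omega$ | $\cos\theta_*$ | $\bar\gamma$ |
|---|---|---|---|
| $x<0$ | $1$ | $1/3$ | $0.915$ |
| $x\ge0$ | $5/4$ | $3/5$ | $1.21$ |

*Table 1: Constants used in the continuation of the Yukawa matrices.*

Let $P=e^{\nu(\theta-\pi/2)}B/\omega$. Consider the largest interval starting at $\theta=0$ on which the solution exists and

$$
\text{(i) } n^2\le P,\qquad \text{(ii) } n_e^2\le\nu,\qquad \text{(iii) } n_-\le\sqrt P\,\sin\tfrac{\omega\theta}{2}\ \text{ if }\theta\le\theta_* .
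$$

By Equation (3.5), conditions (i) and (ii) are strict at $\theta=0$. We show that none of the three can be the first to fail.

**Condition (i).** For $\theta\le\theta_*$, conditions (i) and (iii) give $2n_+n_-\le P\sin\omega\theta\le B\sin\theta$. For $\theta\ge\theta_*$ we use $2n_+n_-\le B/\omega$. Thus $2n_+n_-\le jB\sin\theta$ with $j=1$, except when $x<0$ and $\cos\theta\le\frac13$, where we take $j=3/\sqrt8$. In either case

$$
\frac65\,j+\frac{8}{15}\,\frac{1+2\cos\theta}{1+\cos\theta}\le2 .
$$

Multiplying by $\sin\theta/(1+2\cos\theta)$ and using Equations (3.4) and (3.9), we obtain

$$
-I_{u,d}\le\dot B/B+\nu=\dot P/P.\tag{3.10}
$$

Hence $n^2/P$ does not increase, and (i) remains strict.

**Condition (ii).** We have $-I_e\le B+\frac52\nu+1.275\tan\frac\theta2$. The integral of this bound over $[0,\pi/2]$ is

$$
\frac{4\ln(2+\sqrt3)}{5\sqrt3}+\frac{5\pi\nu}{4}+1.275\ln2<1.5 .
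$$

Therefore $n_e^2<1.4\times10^{-4}\,e^{1.5}<\nu$.

**Condition (iii).** Suppose that equality holds at some $\theta\le\theta_*$. Then $n_+^2\le P\cos^2\frac{\omega\theta}2\le0.4$, so that $2n_+^2<\bar\gamma$. By Equation (3.9), the operator norm of $R_{u,d}$ is at most $\bar\gamma+\frac32n_-^2-\frac12n_+^2$. The product of this expression with $n_+$ increases with $n_+$ in the allowed range. Equations (3.8) and (3.10) then bound the right derivative:

$$
\frac{d}{d\theta}\frac{n_-}{\sqrt P}\le\frac12\cos\frac{\omega\theta}{2}\,\Big[\bar\gamma+P\big(\tfrac12-\cos\omega\theta\big)\Big].
$$

For $x<0$ the bracket is at most $0.915+0.48/6=0.995$. For $x\ge0$ we have $P<0.3$ and $\cos\omega\theta>0.4$, so it is at most $1.24$. In both cases it is smaller than $\omega$, and (iii) persists.

The solution is therefore bounded and continues to all $\theta<\pi/2$. This proves Equation (3.7) and, since $B\le\frac45$, the Yukawa bounds in Equation (2.4).

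### 3.4 The Higgs self-coupling

The rescaled equation is $\lambda'=12\lambda^2+p\lambda+F-S$, with $p=2T-G_H+1-2L$. The variable $\psi=12\lambda+p/2$ obeys

$$
\psi'=\psi^2-q,\qquad q=\tfrac14p^2-\tfrac12p'-12(F-S).\tag{3.11}
$$

To evaluate $q$ we use $L'=L(1-L)$, $a_i'=b_ia_i^2+(1-2L)a_i$ and

$$
T'=\tfrac92\operatorname{tr}(H_u-H_d)^2+\tfrac32\operatorname{tr}H_e^2+T^2-\sum_f\gamma_fT_f .
$$

The result, which does not contain $\lambda$, is

$$
\begin{aligned}
q={}&\tfrac14+\tfrac{63}{2}\operatorname{tr}(H_u^2+H_d^2)+9\operatorname{tr}H_uH_d+\tfrac{21}{2}\operatorname{tr}H_e^2\\
&+\sum_f(G_f-G_H)T_f-\tfrac{141}{16}a_2^2-\tfrac98a_1a_2+\tfrac{55}{16}a_1^2 .
\end{aligned}\tag{3.12}
$$

**Bound on $q$.** By Equation (3.7), the terms quadratic in $H_{u,d}$ have total modulus at most $\frac72B^2$. The lepton terms contribute less than $0.001$.

Next, with $l=|L|$,

$$
\left|8a_3-\tfrac94a_2\right|=|1-L|\,\left|\tfrac87-\tfrac{27}{38}\left(1-\tfrac1k\right)L_k\right|\le\tfrac87\sqrt{1-l^2}.
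$$

Since $B\ge\frac4{15}$, the terms proportional to $T_{u,d}$, $a_1a_2$ and $a_1^2$ have total modulus at most

$$
B\left[\tfrac87\left(1-\tfrac12l^2\right)+\tfrac{13}{82}\,l+0.0975\,l+0.2761\,l^2\right]\le\tfrac65B .
$$

The remaining term, $-\frac{141}{16}a_2^2$, has modulus below $0.22$, and its real part is non-positive for $\theta\le\pi/4$. For any $\theta$, writing $1/a_2=\xi+i\chi$ with $\xi\ge19/3$ gives

$$
-\operatorname{Re}a_2^2=\frac{\chi^2-\xi^2}{(\xi^2+\chi^2)^2}\le\frac1{8\xi^2},
$$

so the real part of that term is below $0.028$. Setting $Q=0.251+\frac65B+\frac72B^2$, we conclude that

$$
|q|\le Q+0.22,\qquad
\operatorname{Re}q\le\begin{cases}Q,&\theta\le\pi/4,\\ Q+0.028,&\theta>\pi/4.\end{cases}\tag{3.13}
$$

On the real axis $q<0.82$. Assumption (C) then forces $|\psi(x)|\le\sqrt{0.82}<0.91$. Otherwise Equation (3.11) would produce a pole at a finite real $x$, in one direction or the other.

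**A comparison function.** Let $h=\tan\theta-0.36\tan\frac\theta2$ and $s=1/\cos\theta-1$. Then

$$
\dot h-h^2=0.82+0.72\,s-0.3096\,\frac{s}{2+s},\qquad B=\frac45\,\frac{1+s}{3+s}.
$$

Both $B$ and $B^2$ are concave for $s\ge0$, so $\Delta=\dot h-h^2-Q$ is convex in $s$. At $s=0$ it is positive, with slope greater than $0.02$. It is therefore positive and increasing. At $s=\sqrt2-1$, that is at $\theta=\pi/4$, it exceeds $0.032$. By Equation (3.13),

$$
\operatorname{Re}q<\dot h-h^2\qquad\text{for }0\le\theta<\pi/2.
$$

**Absence of poles.** The function $\eta=-\operatorname{Im}\psi$ satisfies $\dot\eta\le\eta^2+\operatorname{Re}q$ and $\eta(0)=h(0)=0$. Hence $\eta\le h\le\tan\theta$ as long as $\psi$ exists. Equation (3.11) also gives $d|\psi|/d\theta\le\eta|\psi|+|q|$, and thus

$$
\frac{d}{d\theta}\big(|\psi|\cos\theta\big)\le|q|\cos\theta .
$$

Using $B\cos\theta\le\frac4{15}$ and $B^2\cos\theta\le0.08$, the integral of the right-hand side is below $0.471+0.3\pi<1.42$. Therefore $|\psi|\le2.33/\cos\theta$, and no pole occurs.

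Returning to $\lambda$,

$$
12|\lambda|\le|\psi|+|T|+\tfrac12|G_H|+\tfrac12\le\frac{2.33+0.268+0.466+0.5}{\cos\theta}<\frac{3.6}{\cos\theta}.
$$

Since $\cos\theta\ge(1-|w|^2)/(1+|w|^2)$, this completes the proof of Equation (2.4).

We have continued the real solution along every vertical segment of the strip. The real-time and imaginary-time flows of a holomorphic vector field commute. These continuations therefore satisfy the Cauchy–Riemann equations and form a single holomorphic solution.

## 4 Using the series

### 4.1 The recursion

We return to the unrescaled couplings, collect them in a vector $y$, and write Equation (2.2) as $16\pi^2dy/dt=\beta(y)$. Equation (2.3) turns this into $D_0(1-cw)^2\,dy/dw=\beta(y)$. For $y=\sum_ny_nw^n$, with $y_0=y(\mu_0)$ and $y_{-1}=0$, we find

$$
(n+1)\,y_{n+1}=2cn\,y_n-c^2(n-1)\,y_{n-1}+\frac{1}{D_0}\,[w^n]\,\beta(y).\tag{4.1}
$$

Here $[w^n]$ extracts the coefficient of $w^n$, which is a polynomial in $y_0,\dots,y_n$.

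By Section 3, the matrix

$$
A(w)=\frac{\Gamma(y(w))}{D_0(1-cw)^2}=\sum_nA_nw^n
$$

is holomorphic in the unit disc. A linear system has no singularities where its coefficients are holomorphic. Hence the solutions of $dW/dw=AW$ and $dV/dw=-VA$ with $W_0=V_0=\mathbb 1$ are holomorphic in the disc. Their coefficients obey

$$
(n+1)\,W_{n+1}=\sum_{j=0}^nA_{n-j}W_j,\qquad (n+1)\,V_{n+1}=-\sum_{j=0}^nV_jA_{n-j}.\tag{4.2}
$$

Since $VW$ is constant, $V=W^{-1}$, and Equation (2.5) follows. No commutativity or diagonalization is needed.

For $\mu=\mu_0$ the result is the single series

$$
C(\mu_0)=\sum_nw(\Lambda)^n\,V_n\,C(\Lambda),
$$

written in the flavour basis chosen at $\mu_0$. Its coefficients depend only on the low-energy SM input, and each row of $V_n$ can be computed independently of the others.

### 4.2 Global error bounds

In this subsection, absolute values and inequalities between matrices are understood entry by entry.

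Choose $r$ with $|w|<r<1$ and set $z=|w|/r$. Replace each numerical coefficient of $\Gamma$ by its modulus, and each coupling by its bound from Equation (2.4) on the disc of radius $r$, using $|D|\le D_0(1+cr)^2/(1-r^2)$. Dividing by $D_0(1-cr)^2$ gives an explicit non-negative matrix $K$ such that $|A|\le K$ on that disc.

The Dyson series gives $|W|\le e^{rK}$ there. For the partial sum $W^{[N]}=\sum_{n\le N}W_nw^n$, Cauchy's estimate then yields

$$
\big|W-W^{[N]}\big|\le e^{rK}\,\frac{z^{N+1}}{1-z}.\tag{4.3}
$$

This fixes a sufficient order in advance, but it exponentiates a conservative bound. A second estimate avoids this by using the coefficients already computed. The error $\delta W=W-W^{[N]}$ vanishes at $w=0$ and satisfies

$$
\frac{d\,\delta W}{dw}=A\,\delta W+\sum_{n\ge N}w^n\sum_{j\le N}A_{n-j}W_j .
$$

Since $|A_n|\le Kr^{-n}$, on the segment from $0$ to $w$ we have

$$
|A|\le\hat A\equiv\sum_{n<N}|A_n||w|^n+K\frac{z^N}{1-z}.
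$$

Variation of constants gives

$$
\big|W-W^{[N]}\big|\le e^{|w|\hat A}\,K\Big(\sum_{j\le N}|W_j|\,r^j\Big)\frac{r\,z^{N+1}}{(N+1)(1-z)}.\tag{4.4}
$$

Both bounds hold for $V$, with $W_j\to V_j$ and the order of the matrix factors reversed. If $\epsilon_W$ and $\epsilon_V$ denote the bounds at the two scales, the error on $U$ is at most

$$
\epsilon_W|V^{[N]}|+|W^{[N]}|\,\epsilon_V+\epsilon_W\epsilon_V .
$$

The matrix $K$ can also retain the flavour hierarchies. For the rescaled couplings, Equation (3.7) bounds the operator norm of $M_f$ by $5/2$. By Equation (3.2), the norm of each row of $Y_f/\sqrt D$ then grows by at most $[(1+r)/(1-r)]^{5/4}$ on the disc of radius $r$. With this estimate, each Yukawa entry in $K$ is proportional to the norm of its row at $\mu_0$. In the up or down basis, that norm is the Yukawa coupling of the corresponding fermion.

### 4.3 Two loops and beyond

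Consider any polynomial $\beta$-functions whose dimensionless one-loop part is Equation (2.2). This covers the two-loop SMEFT equations [2], baryon-number-violating operators [17] and operators of other dimensions.

Multiply the $\ell$-loop terms by $\varepsilon^{\ell-1}$. Multiply the initial values of $m_H^2$ and of all Wilson coefficients by $\delta$. Expand the complete parameter vector as $\sum\varepsilon^m\delta^jy^{(m,j)}$. The power $\varepsilon^m$ selects the $\mathrm N^m\mathrm{LL}$ tower of logarithms, as in the two-coupling treatment of Ref. [10]. By dimensional analysis, only finitely many $j$ contribute at a given order in $1/\Lambda$.

The term $y^{(0,0)}$ is the flow studied in Section 3. Assign degree $m+j$ to each of the others. The derivative of $y^{(m,j)}$ is a polynomial of degree at most $m+j$ in these variables, with coefficients polynomial in $y^{(0,0)}$. The monomials up to any fixed degree, including the constant, therefore satisfy a finite linear system of the form (2.1).

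Sections 4.1 and 4.2 apply to this system unchanged. **At every logarithmic order and every order in $1/\Lambda$, the series converges in the same disc and obeys the same form of error bound.** This includes the contributions of dimension-six operators to the running of SM parameters.

### 4.4 An example: the default input

Ref. [5] takes $g_1=0.3573$, $g_2=0.6511$, $g_3=1.161$, $\lambda=0.1297$, $m_H^2=15650\ \text{GeV}^2$ and $m_t=162$ GeV at $\mu_0=173.6$ GeV. With its light-fermion masses and $v^2=m_H^2/(2\lambda)$, we obtain, in the rescaled notation,

$$
D_0=10.308,\quad E_0=0.09246,\quad k=2.960,\quad T_q=0.2533,\quad T_e=1.0\times10^{-5},\quad \psi=0.718 .
$$

Assumptions (A) and (B) hold. Let $\kappa$ be three times the largest eigenvalue of the rescaled $H_u$, so that $\kappa(x_0)=0.2532$. We now prove that (C) follows from (A) and (B) whenever

$$
\kappa(x_0)\ge0.25,\qquad 0\le\psi(x_0)\le0.72.\tag{4.5}
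$$

Our bounds on the Yukawa matrices and on $q$ did not use (C), so they are available here.

On the real axis $a_2\le0.0847$ and $G_{u,d}-G_H\ge-\frac{13}{12}a_1$, while the lepton terms in $q$ exceed $-0.0002$. Equations (3.5), (3.12) and (3.13) give

$$
0.82>q\ge0.1865-0.384\,a_1+\tfrac{55}{16}a_1^2>0.17 .
$$

By Equation (3.11), $\psi$ remains in $[0,1]$ as $x$ decreases from $x_0$. As $x$ increases, $\psi$ remains above $-1$, and once it is below $\sqrt{0.17}$ it stays below. It thus suffices to show that $\psi<\sqrt{0.17}$ at $E=0.5$.

Evaluating $H_u'$ on a leading eigenvector gives $\kappa'\ge\kappa(\frac32\kappa-\gamma_u)$, that is,

$$
(1/\kappa)'\le\gamma_u/\kappa-\tfrac32 .
$$

For $E\le0.5$ both $G_u-G_H$ and $G_d-G_H$ are positive. Minimizing the pure gauge terms of Equation (3.12) over $a_1$, we find

$$
q\ge0.2498+\tfrac72\kappa^2+(G_u-G_H)\,\kappa-8.91\,a_2^2 .
$$

In this range $\gamma_u$ and $a_2$ increase with $E$ and $k$, while $G_u-G_H$ decreases. On each interval of Table 2 we can therefore use their values at the right endpoint with $k=3$, and integrate both differential inequalities with constant coefficients. In particular, if $q\ge\alpha^2$ on an interval of length $\Delta x$ and initially $\psi\le\psi_{\rm in}<\alpha$, then at its end

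$$
\psi\le\alpha\tanh\!\big(\operatorname{artanh}(\psi_{\rm in}/\alpha)-\alpha\,\Delta x\big).
$$

Between $E_0$ and $0.1$ the bounds $\kappa\ge0.25$ and $\psi\le0.72$ persist, because $\gamma_u<0.375$ and $q>0.72^2$ there. They provide the starting values for the table.

| Range of $E$ | $\gamma_u\le$ | $\kappa\ge$ | $G_u-G_H\ge$ | $8.91a_2^2\le$ | $q\ge$ | final $\psi\le$ |
|---|---|---|---|---|---|---|
| 0.10–0.14 | 0.397 | 0.248 | 0.878 | 0.0266 | 0.655 | 0.662 |
| 0.14–0.20 | 0.469 | 0.238 | 0.802 | 0.0386 | 0.600 | 0.589 |
| 0.20–0.30 | 0.562 | 0.217 | 0.703 | 0.0525 | 0.514 | 0.504 |
| 0.30–0.50 | 0.688 | 0.177 | 0.568 | 0.0632 | 0.396 | 0.411 |

*Table 2: Successive bounds on the real axis, each rounded in the safe direction.*

Since $0.411^2<0.17$, assumption (C) holds.

## 5 Rate of convergence and comparison with existing methods

The radius of convergence cannot be improved. The three-gluon coefficient obeys the closed equation $16\pi^2dC_G/dt=15g_3^2C_G$ [1], which gives

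$$
W_{GG}=\frac1{V_{GG}}=\left(\frac{1+w}{1-cw}\right)^{15/14}.
$$

Both functions have a branch point at $w=-1$. This completes the proof of the theorem.

For the default input, the same branch point makes the ordinary expansion of $U(\mu_0,\Lambda)$ in powers of $\ln(\Lambda/\mu_0)$ diverge above $\Lambda\simeq750$ TeV. The series in $w$ uses the same information at each order and converges beyond the Planck scale.

Because $r$ in Equation (4.3) can be arbitrarily close to one, each additional decimal digit requires asymptotically $1/\log_{10}(1/|w|)$ terms. Table 3 lists the values that follow from Equation (2.3).

| $\Lambda$ (GeV) | $10^3$ | $10^4$ | $10^5$ | $10^6$ | $10^{16}$ | $10^{19}$ |
|---|---|---|---|---|---|---|
| $w(\Lambda)$ | 0.104 | 0.217 | 0.309 | 0.385 | 0.761 | 0.815 |
| Terms per digit | 1.0 | 1.5 | 2.0 | 2.4 | 8.4 | 11.2 |

*Table 3: Expansion parameter and asymptotic rate for the default input.*

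Computing $N$ orders takes $O(N^2)$ arithmetic operations for each multiplication in the $\beta$-functions. At fixed scales, a guaranteed error $\epsilon$ therefore costs $O(\ln^2(1/\epsilon))$ operations. A Runge–Kutta method of fixed order $m$, such as the one in `RGESolver`, needs of order $\epsilon^{-1/m}$ steps. This scaling is typical of Taylor methods [11]. The theorem adds that one expansion covers the entire range, with an explicit remainder.

Unlike the stored matrices of Ref. [6], one set of coefficients serves all pairs of scales without interpolation. Unlike Ref. [8], our solution approximates no coupling and drops no mixing. At next-to-leading logarithmic order it retains the light Yukawa couplings and the CKM mixing omitted in Ref. [7].

These results have the following limits:

- We have not implemented the recursion or evaluated $K$ for the full ADM, and we make no claim about execution times.
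- The bounds concern truncation. They do not cover rounding, input uncertainties or uncomputed loop orders.
- Beyond leading order, convergence is proved at each order in the logarithmic and $1/\Lambda$ expansions. It is not proved for the unexpanded nonlinear equations, whose Landau poles are displaced.
- Conditions (A), (B) and (4.5) are sufficient but not optimal. The upper limit on $T_q$, for example, lies 1.5% above the default value.

## 6 Conclusions

The non-commutativity of the SMEFT anomalous dimensions does not prevent an analytic resummation. For physical inputs, the one-loop SM flow with full Yukawa matrices is holomorphic in the disc spanned by the QCD and hypercharge Landau poles. The SMEFT evolution matrix is consequently given by algebraically generated series that converge at all scales between those poles, with a global error bound for every entry. Since the convergence proof requires only polynomial $\beta$-functions on the SM background, it also covers the two-loop running order by order, as well as higher-order anomalous dimensions yet to be computed.
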